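\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\loc}{loc}

\begin{document}
\title[The optimal modulus of continuity]{On the optimal modulus of continuity for generalized porous medium equations and their obstacle problems}
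\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an explicit modulus of continuity for bounded signed solutions to $\partial_t\beta(u)=\Div\A(x,t,u,\nabla u)$ and to the associated obstacle problem, assuming only that $\beta'$ is doubling on each side of the origin. For two large classes of nonlinearities we show that this modulus is optimal in every dimension $n\ge2$, and obtain a necessary and sufficient integral test for H\"older continuity. In particular, all bounded solutions to $\partial_t(u_+^p-u_-^q)=\Delta u$ are locally H\"older continuous if and only if $p=q$.
\end{abstract}

\maketitle

\section{Introduction}
Fix an open set $\Omega\subset\R^n$, $n\ge2$, and write $\Omega_T=\Omega\times(0,T)$. We study signed solutions to the generalized porous medium equation
\begin{equation}\label{e.pde}
\partial_t\beta(u)-\Div\A(x,t,u,\nabla u)=0\quad\text{in }\Omega_T ,
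\end{equation}
in which $\A$ is a Carath\'eodory vector field with
\begin{equation}\label{e.structure}
\A(x,t,u,\xi)\cdot\xi\ge C_o|\xi|^2,\qquad |\A(x,t,u,\xi)|\le C_1|\xi|
\end{equation}
for positive constants $C_o,C_1$. The function $\beta\colon\R\to\R$ is continuous, $\beta(0)=0$, and away from the origin $\beta$ is $C^1$ with $\beta'>0$. Our only further hypothesis is that, for some $K\ge2$,
\begin{equation}\label{e.doubling}
K^{-1}\beta'(s)\le\beta'(\lambda s)\le K\beta'(s)\qquad\text{for }s\ne0,\ 1\le\lambda\le2 .
\end{equation}
No relation between the positive and the negative phase is imposed, and $\beta$ need not be H\"older continuous at the origin. We also treat the obstacle problem. Formally, it asks for $u\ge\psi$ with
\[
\iint_{\Omega_T}\big[\partial_t\beta(u)\,(v-u)+\A(x,t,u,\nabla u)\cdot\nabla(v-u)\big]\dx\dt\ge0
\]
for all local perturbations $v\ge\psi$ of $u$; see Definition~\ref{d.sol}.

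For $\beta(s)=|s|^{q-1}s$, Moring and Sch\"atzler~\cite{MS} proved that bounded signed solutions are H\"older continuous when the obstacle is. We ask for which $\beta$ this remains true, and what replaces it otherwise. The answer is expressed through the quantities
\begin{equation}\label{e.H}
D(s):=\frac{|\beta(s)-\beta(-s)|}{|s|\beta'(s)},\quad \ell(s):=\log(e+D(s)),\quad
H(s):=\frac{|\beta(s)-\beta(-s/\ell(s))|}{|s|\beta'(s)},
\end{equation}
defined for $s\neq0$. Let $F(h):=(1+h)^{\frac{n-2}2}$ if $n\ge3$ and $F(h):=\log(e+h)$ if $n=2$, and set
\begin{equation}\label{e.W}
N(s):=F(H(s))+F(H(-s)),\qquad \W(\omega):=\int_\omega^1N(s)\,\frac{\mathrm ds}{s}.
\end{equation}
Our first result says that the oscillation falls below $\omega$ within $C\W(\omega)$ dyadic scales.

\begin{theorem}\label{t.main}
Assume \eqref{e.structure} and \eqref{e.doubling}. Let $u$, with $|u|\le1$, be a local weak solution to the obstacle problem for \eqref{e.pde} with an obstacle $\psi\in C^{0;\alpha,\frac\alpha2}(\Omega_T)$, $0<\alpha\le1$. Then $u$ is continuous. Write $Q_r=B_r(x_o)\times(t_o-r^2,t_o)$. If $Q_R\Subset\Omega_T$ and $[\psi]_{0;\alpha,\frac\alpha2}R^\alpha\le1$, then for every $\omega\in(0,\frac12]$
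\begin{equation}\label{e.main}
\osc_{Q_r}u\le\omega\qquad\text{whenever}\qquad\log\frac Rr\ge C\,\W(\omega).
\end{equation}
The constant $C$ depends only on $n,K,C_o,C_1,\alpha$ and $\beta(1)-\beta(-1)$. The same holds for local weak solutions to \eqref{e.pde} without an obstacle.
\end{theorem}

The bound $|u|\le 1$ can always be arranged by scaling. The second result shows that \eqref{e.main} cannot be improved, except for the value of $C$, if one of the following conditions holds for all small $s>0$.
\begin{itemize}
\item[(A)] \emph{Symmetric slow diffusion:} $\beta(-s)=-\beta(s)$ and $s\beta'(s)\le q\beta(s)$, with a fixed $q<1$.
\item[(B)] \emph{Ordered phases of power type:} $|\beta(\pm s)|\le Ks\beta'(\pm s)$ and $\beta(s)\le K|\beta(-s)|$.
\end{itemize}
In (B) the roles of the phases can be exchanged by passing to $-u$.

\begin{theorem}\label{t.sharp}
Assume \eqref{e.doubling} and either {\rm(A)} or {\rm(B)}. Then there are a measurable function $\mathfrak a(x,t)>0$ taking at most two values, a bounded weak solution $u$ to $\partial_t\beta(u)=\Div(\mathfrak a\nabla u)$ in $B_1\times(0,\infty)$, and a time $t_*>0$, such that $u(0,t_*)=0<u(x,t_*)$ and
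\begin{equation}\label{e.sharp}
C^{-1}\log\frac1{|x|}\le\W\big(u(x,t_*)\big)\le C\log\frac1{|x|}
\end{equation}
for all small $x\neq0$. One can take $\mathfrak a\equiv1$ in case {\rm(A)}, and also in case {\rm(B)} if $\beta(s)/|\beta(-s)|\to0$ as $s\downarrow0$.
\end{theorem}

\begin{corollary}\label{c.holder}
Assume \eqref{e.doubling} and either {\rm(A)} or {\rm(B)}. The bounded local weak solutions to all equations \eqref{e.pde}--\eqref{e.structure} are locally H\"older continuous if and only if
\begin{equation}\label{e.test}
\W(\omega)=O\big(\log\tfrac1\omega\big)\qquad\text{as }\omega\downarrow0 .
\end{equation}
In that case the same is true for obstacle problems with H\"older continuous obstacles.
\end{corollary}

As a first example, let $p>q>0$ and consider
\[
\partial_t(u_+^p-u_-^q)=\Delta u .
\]
Bounded solutions of one sign are H\"older continuous, but signed solutions need not be, however close $p$ and $q$ are. Here $H(s)\approx s^{q-p}|\log s|^{-q}$ for small $s>0$, and the optimal modulus of continuity is
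\[
|\log r|^{-\frac{2}{(n-2)(p-q)}}\big(\log|\log r|\big)^{-\frac q{p-q}}\ \ \text{if }n\ge3,
\qquad \exp\big(-c|\log r|^{\frac12}\big)\ \ \text{if }n=2 .
\]
In case (A) we have $H\approx\beta/(s\beta')$. For $n\geq3$ the test \eqref{e.test} then requires that $(\beta/(s\beta'))^{(n-2)/2}$ be bounded in the logarithmic mean. It fails for $\beta(s)=\sign(s)/\log(1/|s|)$, which corresponds to the equation $\partial_tv=\Delta e^{-1/v}$. The optimal modulus of $u$ is then $\exp(-c|\log r|^{2/n})$ if $n\ge3$, and $\exp(-c|\log r|/\log|\log r|)$ if $n=2$.

For pure powers, H\"older continuity under structure conditions was developed in \cite{DF,DGV,Liao}. For the obstacle problem it was obtained in \cite{BLS,CS} for non-negative solutions and in \cite{MS} for signed ones; continuity at the boundary is treated in \cite{MS2}. For general nonlinearities, continuity was proved under various hypotheses by Caffarelli and Evans~\cite{CE}, DiBenedetto~\cite{DiB}, Sacks~\cite{Sacks} and Ziemer~\cite{Ziemer}. Nonlinearities with $s\beta'/\beta$ bounded above and below are the setting of the theory of non-negative solutions begun by Dahlberg and Kenig~\cite{DK}. Our first example shows that such bounds do not yield H\"older continuity once the sign may change. Explicit moduli weaker than H\"older have been studied mainly for the Stefan problem, where $\beta$ has a jump; see \cite{CF,BKU,Liao2}. For continuous $\beta$ we are not aware of earlier matching upper and lower bounds, or of a necessary and sufficient condition for H\"older continuity.

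The mechanism behind \eqref{e.W} is the collapse of a small pocket, in which $u\le0$, inside a region where $u\approx\omega$. It is familiar from the focusing solutions of Aronson and Graveleau~\cite{AG} and from the melting of ice balls \cite{HV,HR,KW}. The dimensional exponent in $F$ is already visible in \cite{CF,HV}. Filling a pocket of radius $\rho$ takes $H(\omega)$ times longer than diffusion across the distance $\rho$ in its surroundings. During this time the pocket acts as a sink of relative capacity $1/F(H(\omega))$. Hence about $F(H(\omega))$ dyadic scales pass before the surrounding level is halved. Meanwhile, a pocket of depth $a$ loses a fraction $e^{-c\omega/a}$ of its depth on each scale. For $n\ge3$ this limits the depth to about $\omega/\ell(\omega)$, which explains the argument $-s/\ell(s)$ in \eqref{e.H}.

The proof of Theorem~\ref{t.main} follows this picture, within DiBenedetto's method of intrinsic scaling. The energy estimates in Section~\ref{s.energy} use comparison maps of the kind found in \cite{BLS,CS,MS}. Section~\ref{s.dg} contains a De Giorgi type lemma whose threshold has the exact order $1/F$, and a bound for the speed of a front which is linear in the amplitude. In Section~\ref{s.red} we combine them with the weak Harnack inequality, applied to truncations that avoid the degenerate level; this use of truncations is borrowed from \cite{BKU}. The iteration is carried out in Section~\ref{s.final}. Theorem~\ref{t.sharp} is proved in Section~\ref{s.opt}, where we follow one radial solution through all scales by elementary comparison arguments.

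We do not claim that \eqref{e.main} is optimal for every $\beta$ satisfying \eqref{e.doubling}. In particular, we leave open the case where the two phases dominate alternately. When \eqref{e.test} holds, our method does not identify the best H\"older exponent.

\section{Definitions and auxiliary results}\label{s.aux}
Unless stated otherwise, the positive constants $c,C$, and those implicit in $\approx$, depend only on the data $n,K,C_o,C_1$. Suprema, infima and oscillations of $u$ are essential ones.

Let $\mathcal K$ be the class of bounded functions in $C^0((0,T);L^2_{\loc}(\Omega))\cap L^2_{\loc}(0,T;H^1_{\loc}(\Omega))$, and let $\mathcal B(u):=\int_0^us\beta'(s)\ds$. We abbreviate $\A=\A(x,t,u,\nabla u)$.

\begin{definition}\label{d.sol}
A function $u\in\mathcal K$ with $u\ge\psi$ is a local weak solution to the obstacle problem if
\begin{equation}\label{e.vi}
\iint_{\Omega_T}\Big[\partial_t\varphi\,\big(\mathcal B(u)-\beta(u)v\big)-\varphi\,\beta(u)\,\partial_tv+\A\cdot\nabla\big(\varphi(v-u)\big)\Big]\dx\dt\ge0
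\end{equation}
for all $v\in\mathcal K$ with $v\ge\psi$ and $\partial_tv\in L^\infty(\Omega_T)$, and all $0\le\varphi\in C_0^\infty(\Omega_T)$. A local weak solution to \eqref{e.pde} is a distributional solution in $\mathcal K$.
\end{definition}

For $\beta(s)=|s|^{q-1}s$, the bounded solutions of \cite{MS} are solutions in this sense. With the vertex $(x_o,t_o)$ fixed, we write
\[
Q(\rho,\theta):=B_\rho(x_o)\times(t_o-\theta\rho^2,t_o).
\]
A change of the time scale is paid for by a reduction of the radius:
\begin{equation}\label{e.switch}
Q(e^{-h}\rho,\theta')\subset Q(\rho,\theta)\qquad\text{if }h\ge|\log(\theta/\theta')| .
\end{equation}
By the \emph{$(\rho,\theta)$-variables} we mean $(x-x_o)/\rho$ and $(t-t_o)/(\theta\rho^2)$. In these variables $\beta$ is replaced by $\beta/\theta$, and \eqref{e.structure} is unchanged.

\begin{lemma}\label{l.beta}
Let $\kappa:=\log_2K$, $s\ne0$ and $\lambda\ge1$. Then:
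\begin{itemize}
\item[(i)] $K^{-1}\lambda^{-\kappa}\le\beta'(\lambda s)/\beta'(s)\le K\lambda^\kappa$, $\ |s|\beta'(s)\le2K|\beta(s)|$, and $|\beta(\lambda s)|\le K\lambda^{\kappa+1}|\beta(s)|$.
\item[(ii)] $\frac1{2K}\le H\le D\le K\ell^{\kappa+1}H$. In particular, $e^\ell\le C\ell^{\kappa+1}H$ and $\ell\le CF(H)$.
\item[(iii)] If $\lambda\le2$, then $|\ell(\lambda s)-\ell(s)|\le C$, $H(\lambda s)\approx H(s)$ and $N(\lambda s)\approx N(s)$.
\end{itemize}
\end{lemma}

\begin{proof}
Iterating \eqref{e.doubling} gives the first claim in (i). The other two follow by integration between $s/2$ and $s$, and between $0$ and $s$. Since the numerators in \eqref{e.H} equal $|\beta(s)|+|\beta(-s)|$ and $|\beta(s)|+|\beta(-s/\ell)|$, (ii) and (iii) follow from (i).
\end{proof}

The function $F$ enters through the relation between capacity and volume.

\begin{lemma}\label{l.cap}
Let $f\in H^1_0(B_2)$ with $\int|\nabla f|^2\dx\le y$, and let $E:=\{f\ge1\}$. Then $|E|^{1-\frac1n}\le Cy$. If $L\ge1$ and $F(L)y\le1$, then
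\[
L|E|\le Cy\,\big(F(L)y\big)^{\frac1n}.
\]
\end{lemma}

\begin{proof}
The first claim follows from the embedding $H^1_0(B_2)\subset L^{2n/(n-1)}(B_2)$. If $n\ge3$, Sobolev's inequality gives $L|E|\le CLy^{n/(n-2)}\le Cy\,(F(L)y)^{2/(n-2)}$. If $n=2$, symmetrization gives $|E|\le4\pi e^{-4\pi/y}$. Since $L\le e^{1/y}$, we obtain $L|E|\le Cy^{3/2}$.
\end{proof}

We say that $z\in\mathcal K$ is a \emph{uniformly parabolic subsolution} (respectively \emph{supersolution}) if $\partial_tz-\Div\mathbf a\le0$ (respectively $\ge0$) for a measurable vector field $\mathbf a$ with $\mathbf a\cdot\nabla z\ge c|\nabla z|^2$ and $|\mathbf a|\le C|\nabla z|$. We need two classical estimates of Moser~\cite{Moser} and Trudinger~\cite{Tru}. A subsolution $z\ge0$ in $Q(\rho,1)$ satisfies
\begin{equation}\label{e.sup}
\sup_{Q(\rho/2,1)}z^2\le C\rho^{-n-2}\iint_{Q(\rho,1)}z^2\dx\dt .
\end{equation}
A supersolution $z\ge0$ in $B_4\times(-16,0)$ satisfies, for $0<p<1+\frac2n$ and $0<\tau'<\tau<9$,
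\begin{equation}\label{e.wh}
\|z\|_{L^p(B_3\times(-9,-\tau))}\le C(p,\tau,\tau')\inf_{B_3\times(-\tau',0)}z .
\end{equation}

\begin{lemma}\label{l.linear}
Let $0\le z\le1$ be a uniformly parabolic supersolution in $B_4\times(-16,0)$. Let $0<\tau\le\frac14$ and suppose that $\inf_{B_1\times(-\tau/2,0)}z\le\eps$, where $\eps>0$. Then
\begin{align}
\iint_{B_2\times(-2,-\tau)}\big(z+|\nabla z|^2\big)\dx\dt&\le C(\tau)\,\eps,\label{e.lin1}\\
\iint_{B_1\times(-2\tau,-\tau)}z\dx\dt&\le e^{C/\tau}\eps .\label{e.lin2}
\end{align}
\end{lemma}

\begin{proof}
Let $\bar z=z+\eps$. By \eqref{e.wh}, the $L^{1+1/n}$ norm of $\bar z$ on $U=B_3\times(-9,-\frac34\tau)$ is at most $C(\tau)\eps$. Let $\zeta$ be a cut-off function in $U$. Testing with $\zeta^2\bar z^{-1/n}$ gives
\[
\iint\zeta^2\bar z^{-1-\frac1n}|\nabla z|^2\dx\dt\le C(\zeta)\iint_U\bar z^{1-\frac1n}\dx\dt .
\]
By H\"older's inequality, $\iint\zeta|\nabla z|\le C(\zeta,\tau)\eps$. Next we test with $\tilde\zeta(1-z)$, where $\tilde\zeta$ is a cut-off function supported in $\{\zeta=1\}$, and find
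\[
\iint\tilde\zeta|\nabla z|^2\dx\dt\le C\iint\big(|\nabla z||\nabla\tilde\zeta|+z|\partial_t\tilde\zeta|\big)\dx\dt .
\]
This proves \eqref{e.lin1}.

For \eqref{e.lin2} let $\sigma=\tau/100$. By \eqref{e.wh} and scaling, the mean of $z$ over $B_\sigma(x)\times(t-\sigma^2,t)$ is at most $C$ times its infimum over $B_{3\sigma}(x)\times(t+\sigma^2,t+4\sigma^2)$. In one such step the center may move by $2\sigma$, while time advances by any amount between $2\sigma^2$ and $4\sigma^2$. Thus a chain of at most $C/\tau$ steps leads from any vertex in $B_1\times(-2\tau,-\tau]$ to any point of $B_1\times(-\tau/2,0)$. Hence all the corresponding means are at most $e^{C/\tau}\eps$, and \eqref{e.lin2} follows by covering.
\end{proof}

\section{Energy estimates}\label{s.energy}
From now until the end of Section~\ref{s.final}, $u$ is a solution as in Theorem~\ref{t.main}, and all cylinders are compactly contained in $\Omega_T$.

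\begin{lemma}\label{l.entropy}
Let $Q$ be a cylinder, and let $\phi$ be a non-decreasing Lipschitz function with $\phi(\sup_Q\psi)\le0$. If $\Phi$ is a primitive of $\phi\beta'$, then
\begin{equation}\label{e.entropy}
\iint_Q\big[-\Phi(u)\,\partial_t\varphi+\A\cdot\nabla(\varphi\,\phi(u))\big]\dx\dt\le0\qquad\text{for all }0\le\varphi\in C_0^\infty(Q).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\phi$ is $1$-Lipschitz. Then $S(s):=s-\phi(s)$ is non-decreasing and $1$-Lipschitz, and $S(\psi)\ge\psi$ in $Q$. Fix a time $t'>0$ that strictly precedes the bottom of $Q$, and let
\[
u_h(x,t):=\frac1h\int_{t'}^te^{\frac{s-t}h}u(x,s)\ds,
\]
so that $\partial_tu_h=(u-u_h)/h$. Define $\psi_h$ likewise. On $Q$ we have $u_h\to u$ and $\nabla u_h\to\nabla u$ in $L^2$, and $\psi_h\to\psi$ uniformly. Since $u_h\ge\psi_h$, the function
\[
v_h:=S(u_h)+\|\psi-\psi_h\|_{L^\infty(Q)}
\]
satisfies $v_h\ge S(\psi)\ge\psi$ in $Q$. After joining it to a large constant outside the support of $\varphi$, we may use it in \eqref{e.vi}. Let $G$ be a primitive of $\beta S'$. By monotonicity,
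\[
\beta(u)\,\partial_tv_h\ge\beta(u_h)\,\partial_tS(u_h)=\partial_tG(u_h).
\]
We integrate by parts and let $h\downarrow0$ to get
\[
\iint_Q\big[\partial_t\varphi\,(\mathcal B-\beta S+G)(u)-\A\cdot\nabla(\varphi\,\phi(u))\big]\dx\dt\ge0 .
\]
As $(\mathcal B-\beta S+G)'=\phi\beta'$, this is the claim.
\end{proof}

\begin{remark}\label{r.free}
For a local weak solution to \eqref{e.pde}, inequality \eqref{e.entropy} holds for every non-decreasing Lipschitz function $\phi$. To see this, test the equation with $\varphi\,\phi(u_h)$, where the mollification runs in the opposite direction, so that $\partial_tu_h=(u_h-u)/h$. Everything below therefore applies to such solutions, with $\psi$ a constant smaller than $\inf u$.
\end{remark}

We call the truncation $(u-k)_\pm$ \emph{admissible} in $Q$ if \eqref{e.entropy} holds for all non-decreasing Lipschitz functions $\phi$ that vanish where $\pm(s-k)\le0$. By Lemma~\ref{l.entropy}, $(u-k)_-$ is always admissible, and $(u-k)_+$ is admissible if $k\ge\sup_Q\psi$. Hence, for $\delta\ge\osc_Q\psi$ and every level $k$,
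\begin{equation}\label{e.dich}
\begin{aligned}
&(u-k)_+\text{ is admissible in }Q,\quad\text{or}\quad u\ge k-\delta\text{ in }Q;\\
&(u-k)_-\text{ is admissible in }Q,\quad\text{or}\quad u\le k+\delta\text{ in }Q .
\end{aligned}
\end{equation}
The obstacle enters the proof only through \eqref{e.dich}. This property is preserved when $u$ and $\beta(s)$ are replaced by $-u$ and $-\beta(-s)$, so all the lemmas below also hold after this reflection.

Suppose that $(u-k)_\pm$ is admissible. We record two consequences. First, take $\phi(s)=\pm\min\{(s-k)_\pm/\eps,1\}$, drop the term containing $\phi'$, and let $\eps\downarrow0$. This yields
\begin{equation}\label{e.trunc}
\partial_t\big(\beta(u)-\beta(k)\big)_\pm\le\pm\Div\big(\chi_{\{\pm(u-k)>0\}}\A\big).
\end{equation}
If $\beta'\approx\theta$ between $k$ and the values that $u$ takes beyond $k$, then $(\beta(u)-\beta(k))_\pm$ is thus a uniformly parabolic subsolution in the $(\rho,\theta)$-variables.

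Second, let $h>0$ and
\begin{equation}\label{e.w}
w:=\frac{(u-k)_\pm}{h},\qquad \mathfrak b(s):=\frac{|\beta(k\pm hs)-\beta(k)|}{\theta h}.
\end{equation}
Let $\phi$ be non-decreasing and Lipschitz with $\phi(0)=0$, and let $\Phi(w):=\int_0^w\phi\,\mathfrak b'\ds$. For a cut-off function $\zeta=\zeta(x)$ and times $t'<t''$, \eqref{e.entropy} and Young's inequality give, in the $(\rho,\theta)$-variables,
\begin{multline}\label{e.cacc}
\int\zeta^2\Phi(w(t''))\dx+\frac{C_o}2\int_{t'}^{t''}\!\!\!\int\zeta^2\phi'(w)|\nabla w|^2\dx\dt\\
\le\int\zeta^2\Phi(w(t'))\dx+C\int_{t'}^{t''}\!\!\!\int_{\{\phi(w)>0\}}\frac{\phi(w)^2}{\phi'(w)}|\nabla\zeta|^2\dx\dt .
\end{multline}

\section{De Giorgi type lemmas}\label{s.dg}
In the first lemma the dependence on $L$ is essential. To obtain it, we restart the energy estimate in each step from a time at which the level set has small capacity.

\begin{lemma}\label{l.dg}
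In the $(\rho,\theta)$-variables, let $(u-k)_\pm$ be admissible in $B_1\times(t_1,t_2)$. Suppose that $K^{-3}\theta\le\beta'\le K^3\theta$ between $k$ and $k\pm h$, and that
\[
(u-k)_\pm\le Mh,\qquad(\beta(u)-\beta(k))_\pm\le L\theta h
\]
in this cylinder, where $M,L\ge1$. Let $E(t):=\{x\in B_1:(u(x,t)-k)_\pm>0\}$. There is $\nu\in(0,1)$, depending only on the data, with the following properties.
\begin{itemize}
\item[(i)] If $|E(t_1)|=0$ and $t_2-t_1\le\nu M^{-2n-2}$, then $(u-k)_\pm\le h$ in $B_{1/2}\times(t_1,t_2)$.
\item[(ii)] If $0<\tau<\min\{1,t_2-t_1\}$ and
\[
L|E(t_1)|+\int_{t_1}^{t_2}|E(t)|\dt\le\frac{\nu}{F(L)}\Big(\frac{\tau}{M^2}\Big)^{n+1},
\]
then $(u-k)_\pm\le h$ in $B_{1/2}\times(t_1+\tau,t_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w$ be as in \eqref{e.w}. For $i\ge0$ put $k_i=1-2^{-i}$, $\rho_i=\frac12+2^{-i-1}$ and $E_i(t)=\{w(\cdot,t)>k_i\}\cap B_{\rho_i}$. Let $\zeta_i$ be a standard cut-off function between $B_{\rho_{i+1}}$ and $B_{\rho_i}$, and set
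\[
f_{i+1}:=2^{i+1}\zeta_i(w-k_i)_+,\qquad y_{i+1}(t):=\int|\nabla f_{i+1}(\cdot,t)|^2\dx .
\]
Then $f_{i+1}\ge1$ on $E_{i+1}(t)$. For $\phi(s)=(s-k_i)_+$ we have $\Phi(w)\le ML\chi_{\{w>k_i\}}$, and $\Phi(w)\ge c4^{-i}$ where $w>k_{i+1}$. Hence \eqref{e.cacc} gives, for every $t'\in[t_1,t_2)$,
\begin{equation}\label{e.step}
\sup_{t'<t<t_2}|E_{i+1}(t)|+\int_{t'}^{t_2}y_{i+1}\dt\le C16^iM^2\Big(L|E_i(t')|+\int_{t'}^{t_2}|E_i|\dt\Big).
\end{equation}
For $i\ge1$ let $\tau_i=t_1$ in case (i) and $\tau_i=t_1+(1-2^{1-i})\tau$ in case (ii). Define
\[
X_i:=\sup_{\tau_i<t<t_2}|E_i(t)|+\int_{\tau_i}^{t_2}y_i\dt .
\]
The first part of Lemma~\ref{l.cap} yields $\int_{\tau_i}^{t_2}|E_i|\dt\le CX_i^{1+1/n}$.

In case (i) we take $t'=t_1$ in \eqref{e.step} and obtain
\[
X_1\le CM^2(t_2-t_1),\qquad X_{i+1}\le C16^iM^2X_i^{1+\frac1n}.
\]
For small $\nu$, induction gives $X_i\le16^{-n(i-1)}X_1$.

In case (ii) let $Z_i:=2^iF(L)X_i/\tau\ge X_i$. By \eqref{e.step} with $i=0$ we have $Z_1\le C\nu(\tau/M^2)^n$. Suppose that $Z_i\le1$, and choose $t'\in(\tau_i,\tau_{i+1})$ with $y_i(t')\le2^iX_i/\tau$. The second part of Lemma~\ref{l.cap} gives
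\[
L|E_i(t')|\le C2^i\tau^{-1}X_iZ_i^{\frac1n}.
\]
Inserting this into \eqref{e.step}, we arrive at $Z_{i+1}\le C32^iM^2\tau^{-1}Z_i^{1+1/n}$. For small $\nu$, induction gives $Z_i\le32^{-n(i-1)}Z_1\le1$. In both cases $X_i\to0$, which is the assertion.
\end{proof}

The next lemma improves the power of $M$ in part (i) to the first power.

\begin{lemma}\label{l.speed}
Let $0<a\le\omega$. Suppose that $(u+a)_+$ is admissible and $u\le\omega$ in $B_\rho\times(t_1,t_2)$, and that $u(\cdot,t_1)\le-a$ in $B_\rho$. There is $c>0$ such that
\[
t_2-t_1\le c\,\frac a\omega\,\beta'(-a)\rho^2\quad\text{implies}\quad u\le-\tfrac12a\ \text{ in }B_{\rho/4}\times(t_1,t_2).
\]
\end{lemma}

\begin{proof}
We use the $(\rho,\beta'(-a))$-variables, in which the time interval has length $\tau\le ca/\omega$. All bounds below refer to this whole interval. Suppose that $u\le\mu$ in $B_r$, where $a\le\mu\le\omega$ and $\frac12\le r\le1$. Then $w:=2(u+a)_+/a\le M:=4\mu/a$ in $B_r$. We use \eqref{e.cacc} with
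\[
\phi(s)=\min\{s,1\}+s/M .
\]
Here $\phi^2/\phi'\le4M$ on $[0,M]$, and $\Phi\ge c$ on $[1,M]$. Therefore
\[
\sup_t|\{u(\cdot,t)>0\}\cap B_{r-d}|\le CM\tau d^{-2}\qquad\text{for }0<d<\tfrac14 .
\]
The function $z=(\beta(u)-\beta(\mu/4))_+$ vanishes at the initial time, and we extend it by zero to all earlier times. By \eqref{e.trunc} it is a uniformly parabolic subsolution over $B_r$ for the time scale $\beta'(\mu)$. The preceding measure bound holds at every time, so it is not affected by a change of time scale. Hence \eqref{e.sup}, used on cylinders of radius $d$, gives
\[
z\le C\big(M\tau d^{-n-2}\big)^{\frac12}\big(\beta(\mu)-\beta(\mu/4)\big)\quad\text{in }B_{r-2d}.
\]
Consequently, $u\le\mu/2$ in $B_{r-2d}$ if $\mu\tau/a$ is at most a small multiple of $d^{n+2}$.

We apply this successively with $\mu_i=2^{-i}\omega$ and $d_i=c(n)2^{-i/(n+2)}$, where $\sum_i2d_i\le\frac12$. The smallness condition is then the same for all $i$, namely $\tau\le ca/\omega$. After finitely many steps we have $u\le a$ in $B_{1/2}$. Lemma~\ref{l.dg}(i), applied in $B_{1/2}$ with $k=-a$, $h=a/2$ and $M=4$, completes the proof.
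\end{proof}

\section{Reduction of oscillation}\label{s.red}
In this section $\delta$ denotes the oscillation of $\psi$ over the cylinder in the hypothesis.

\subsection{Lowering the surrounding level}

\begin{lemma}\label{l.sea}
Let $0\le a\le\omega$, $\frac78\omega\le\mu\le\omega$ and $\theta=\beta'(\omega)$. Suppose that $-a\le u\le\mu$ in $Q(4\rho,\theta)$ and $\delta\le\omega/8$. Set
\begin{equation}\label{e.L}
L(a):=1+\frac{\beta(\omega)-\beta(-a)}{\omega\beta'(\omega)} .
\end{equation}
Then in $Q(c\rho,\theta)$ either $u\ge\omega/8$ throughout, or $u\le\mu-c\,\omega/F(L(a))$ throughout.
\end{lemma}

\begin{proof}
By \eqref{e.dich} we may assume that both truncations at the level $\omega/2$ are admissible, since otherwise one of the alternatives already holds. In the $(\rho,\theta)$-variables,
\[
z:=\frac{\beta(\mu)-\beta(\max\{u,\omega/2\})}{\beta(\mu)-\beta(\omega/2)}\in[0,1]
\]
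is a uniformly parabolic supersolution, and $z=1$ where $u\le\omega/2$. Put $L=L(a)$, $\tau=\frac14\nu10^{-2n-2}$ and $\eps=c_1/F(L)$, with $c_1$ to be chosen small. If $z\ge\eps$ in $B_1\times(-\tau/2,0)$, the second alternative holds.

Otherwise \eqref{e.lin1} applies. For $E(t)=\{u(\cdot,t)<\omega/2\}\cap B_1$ it gives $\int_{-2}^{-\tau}|E(t)|\dt\le C\eps$. It also provides $t_1\in(-2,-1)$ with $\|z(\cdot,t_1)\|^2_{H^1(B_2)}\le C\eps$. Lemma~\ref{l.cap}, applied to the product of $z(\cdot,t_1)$ and a cut-off function, shows that $L|E(t_1)|\le C\eps$. If $c_1$ is small, we can use Lemma~\ref{l.dg}(ii) for $(u-\omega/2)_-$, with $h=\omega/4$, $M=6$, the constant $4L$ and the delay $\frac12$. It yields $u(\cdot,-\tau)\ge\omega/4$ in $B_{1/2}$. By the choice of $\tau$, Lemma~\ref{l.dg}(i) applies in $B_{1/2}$ to $(u-\omega/4)_-$, with $h=\omega/8$ and $M=10$. Thus $u\ge\omega/8$ in $B_{1/4}\times(-\tau,0)$.
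\end{proof}

\subsection{Reducing the depth of the pocket}

\begin{lemma}\label{l.pocket}
Let $0<a\le\omega$ and $\theta=\beta'(-a)$. Suppose that $-a\le u\le\omega$ in $Q(4\rho,\theta)$ and $\delta\le a/8$. Set
\[
L':=1+\frac{\beta(\omega)-\beta(-a)}{a\beta'(-a)} .
\]
Then in $Q(c\rho a/\omega,\theta)$ either $u\le0$ throughout, or
\[
u\ge-a\big(1-e^{-C\omega/a}(L')^{-n-1}\big)\quad\text{throughout.}
\]
\end{lemma}

\begin{proof}
As before, we may assume that both truncations at the level $-a/2$ are admissible. In the $(\rho,\theta)$-variables,
\[
z:=\frac{\beta(\min\{u,-a/2\})-\beta(-a)}{\beta(-a/2)-\beta(-a)}\in[0,1]
\]
is a uniformly parabolic supersolution, and $z=1$ where $u\ge-a/2$. Let $\tau=c_1a/\omega$, with $c_1\le\frac14$ so small that Lemma~\ref{l.speed} applies in $B_{1/2}\times(-\tau,0)$ with $a/4$ in place of $a$. Let $\eps=e^{-C'/\tau}(L')^{-n-1}$, with $C'$ to be chosen large. If $z\ge\eps$ in $B_1\times(-\tau/2,0)$, the second alternative holds.

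Otherwise \eqref{e.lin2} shows that $E(t)=\{u(\cdot,t)>-a/2\}\cap B_1$ satisfies
\[
\int_{-2\tau}^{-\tau}|E(t)|\dt\le e^{C/\tau}\eps,\qquad |E(t_1)|\le\frac2\tau e^{C/\tau}\eps\quad\text{for some }t_1\in(-2\tau,-\tfrac32\tau).
\]
We apply Lemma~\ref{l.dg}(ii) to $(u+a/2)_+$, with $h=a/4$, $M=6\omega/a\le C/\tau$, the constant $4L'$ and the delay $\tau/4$. Since $F(4L')\le C(L')^n$, its hypothesis holds for large $C'$. Hence $u(\cdot,-\tau)\le-a/4$ in $B_{1/2}$. Lemma~\ref{l.speed} now gives $u\le-a/8$ in $B_{1/8}\times(-\tau,0)$.
\end{proof}

\subsection{Reduction near zero and away from zero}
Let $\Theta(\omega):=(\beta(\omega)-\beta(-\omega))/\omega$.

\begin{lemma}\label{l.near}
Suppose that $|u|\le\omega$ in $Q(\rho,\Theta(\omega))$, and that $\delta\le\omega/(8\ell(\pm\omega))$ for both signs. Then one of the inequalities
\[
|u|\le\tfrac78\omega,\qquad u\ge\tfrac18\omega,\qquad u\le-\tfrac18\omega
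\]
holds throughout $Q(e^{-CN(\omega)}\rho,\Theta(\omega))$.
\end{lemma}

\begin{proof}
Write $\Theta,D,\ell,H$ for the values at $\omega$. We say that passing to a subcylinder \emph{costs} $h$ if the radius is multiplied by $e^{-h}$. We show that, at the cost $CF(H)$, we can reach a cylinder with time scale $\Theta$ in which $u\le\frac78\omega$ or $u\ge\frac18\omega$. Applying this statement, and then its reflected version, proves the lemma.

\emph{Step 1.} We claim that at the cost $CF(H)$ we reach a cylinder with time scale $\Theta$ in which either $u\le0$, or
\begin{equation}\label{e.shallow}
u\ge-a\quad\text{for some }a\in(0,\omega]\text{ with }F(L(a))\le CF(H).
\end{equation}
Let $\Lambda\geq1$ be a large constant depending on the data. We have $L(\omega)=1+D$. If $n=2$, or $\ell\le\Lambda$, or $D\le2H$, then \eqref{e.shallow} holds with $a=\omega$, by Lemma~\ref{l.beta}(ii).

In the remaining case, the inequality $D>2H$ means that
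\[
\beta(-\omega/\ell)-\beta(-\omega)>\tfrac12\omega\Theta .
\]
Together with Lemma~\ref{l.beta}(i), this shows that for all $a\in[\omega/\ell,\omega]$
\[
c\,\ell^{-\kappa}\Theta\le\beta'(-a)\le C\ell^\kappa\Theta,\qquad\text{and hence}\qquad L'\le C\ell^{\kappa+1}.
\]
Starting from $a=\omega$, we apply Lemma~\ref{l.pocket} repeatedly, as long as $a\ge\Lambda\omega/\ell$ and its first alternative does not occur. By \eqref{e.switch}, each application costs at most $C\log(e\ell)$, including the change of time scale and the change back. It decreases $a$ by at least the fraction
\[
c\,e^{-C\ell/\Lambda}\ell^{-C}\ge c\,e^{-\ell/8},
\]
provided $\Lambda$ is large. The process therefore stops after at most $Ce^{\ell/8}\log(e\ell)$ applications. By Lemma~\ref{l.beta}(ii), and since $n\ge3$, the total cost is at most $Ce^{\ell/4}\le CH^{1/2}\le CF(H)$. At the end, either $u\le0$, or $u\ge-\Lambda\omega/\ell$. Since $L(\Lambda\omega/\ell)\le C(1+H)$ by Lemma~\ref{l.beta}(i), the claim follows.

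\emph{Step 2.} If $u\le0$ we are done, so assume \eqref{e.shallow}. As $\Theta/\beta'(\omega)=D$, changing to the time scale $\beta'(\omega)$ and back costs at most $C\ell\le CF(H)$. Starting from $\mu=\omega$, we apply Lemma~\ref{l.sea} repeatedly. Each application has bounded cost. After at most $CF(H)$ applications, either its first alternative has occurred, or $\mu\le\frac78\omega$.
\end{proof}

\begin{lemma}\label{l.away}
Let $\theta=\beta'(\pm\omega)$, and suppose that $\omega/8\le\pm u\le\omega$ in $Q=Q(4\rho,\theta)$. Then
\[
\osc_{Q(\rho/4,\theta)}u\le\max\Big\{(1-c)\osc_Qu,\ 4\delta\Big\}.
\]
\end{lemma}

\begin{proof}
Assume that $\osc_Qu>4\delta$, and let $k$ be the midpoint between $\inf_Qu$ and $\sup_Qu$. By \eqref{e.dich}, both truncations at $k$ are admissible. In the $(\rho,\theta)$-variables, one of the sets $\{u\le k\}$ and $\{u\ge k\}$ fills at least half of $B_1\times(-2,-1)$. In the first case, apply \eqref{e.wh} to the supersolution $\beta(\sup_Qu)-\beta(\max\{u,k\})$. This gives $u\le\sup_Qu-c\osc_Qu$ in $Q(\rho/4,\theta)$. The second case is symmetric.
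\end{proof}

\section{The final argument}\label{s.final}
\begin{proof}[Proof of Theorem~\ref{t.main}]
Constants may now also depend on $\alpha$ and $\Theta(1)$. For $j\ge0$ and a large constant $C_*$, define
\[
\omega_j:=(\tfrac78)^j,\qquad S_j:=\sum_{i=0}^jN(\omega_i),\qquad\rho_j:=Re^{-C_*S_j},\qquad Q^j:=Q(\rho_j,\Theta(\omega_j)).
\]
By Lemma~\ref{l.beta},
\begin{equation}\label{e.bookkeeping}
c\le\frac{\Theta(\omega_{j+1})}{\Theta(\omega_j)}\le\frac87,\qquad N(\omega_{j+1})\approx N(\omega_j),\qquad j+\ell(\pm\omega_j)\le CS_j .
\end{equation}
If $C_*$ is large, then $Q^0\subset Q_R$, and $Q^{j+1}$ is contained in the cylinder that Lemma~\ref{l.near} produces from $Q^j$. Enlarging $C_*$ and using $[\psi]_{0;\alpha,\frac\alpha2}R^\alpha\le1$, we also have
\begin{equation}\label{e.psi}
\osc_{Q(\lambda\rho_j,\Theta(\omega_j))}\psi\le C\lambda^\alpha(\tfrac87)^je^{-\alpha C_*S_j}\le\frac{\lambda^\alpha\omega_j}{8\ell(\pm\omega_j)}\qquad\text{for }0<\lambda\le1 .
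\end{equation}

Given $\omega\le\frac12$, let $J$ be the first index with $2\omega_J\le\omega$. Lemma~\ref{l.beta}(iii) gives $S_J\le C\W(\omega)$. It therefore suffices to find a cylinder $Q(r,\theta)$ with
\begin{equation}\label{e.goal}
\osc_{Q(r,\theta)}u\le2\omega_J,\qquad\log\frac Rr+|\log\theta|\le CS_J,
\end{equation}
and then to use \eqref{e.switch}.

Starting from $|u|\le\omega_0$ in $Q^0$, we apply Lemma~\ref{l.near} successively. If its first alternative occurs $J$ times in a row, then $|u|\le\omega_J$ in $Q^J$, and \eqref{e.goal} holds for $Q^J$. Otherwise there are $j<J$ and a sign such that $\omega_j/8\le\pm u\le\omega_j$ in $Q^{j+1}$. Let $\theta=\beta'(\pm\omega_j)=\Theta(\omega_j)/D(\pm\omega_j)$. By \eqref{e.bookkeeping} and \eqref{e.switch}, $|\log\theta|\le CS_J$, and $Q^{j+1}$ contains a cylinder $Q(\rho,\theta)$ with $\log(R/\rho)\le CS_J$. By \eqref{e.psi}, the oscillation of $\psi$ over $Q(\lambda\rho,\theta)$ is at most $\lambda^\alpha\omega_j$. Iterating Lemma~\ref{l.away} gives
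\[
\osc_{Q(16^{-i}\rho,\theta)}u\le Ce^{-ci}\omega_j\qquad\text{for all }i\ge0 .
\]
The right-hand side is at most $2\omega_J$ for some $i\le CJ$. This proves \eqref{e.goal}, and hence \eqref{e.main}. Since the vertex is arbitrary, $u$ has a continuous representative.
\end{proof}

\section{Optimality}\label{s.opt}
We construct a solution to $\partial_t\beta(u)=\Delta u$ under either (A) or the following stronger form of (B):
\begin{itemize}
\item[(B$'$)] (B) holds, and $H(s)\ge H_o$ for all small $s>0$.
\end{itemize}
Here $H_o$ is a large constant fixed in Lemma~\ref{l.step}. Case (B) is reduced to (B$'$) in Section~\ref{ss.end}. Until then, constants depend only on $n$, $K$ and, in case (A), on $q$.

\subsection{A radial solution}
Define
\[
\Gamma(\xi):=\begin{cases}1-\xi^{2-n}&\text{if }n\ge3,\\ \log\xi&\text{if }n=2,\end{cases}
\qquad
m(\omega):=\begin{cases}1&\text{if }n\ge3,\\ 1+\frac14\ell(\omega)&\text{if }n=2.\end{cases}
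\]
The parameters $\eps_o$, $H_o$, $\eta$, $\omega_0$ will be fixed in this order, and all but $H_o$ are small. Let $\omega_j=\eta^j\omega_0$ and $m_j=m(\omega_j)$. Let $a_j=0$ in case (A), and $a_j=\eps_o\omega_j/\ell(\omega_j)$ in case (B$'$). By Lemma~\ref{l.beta}(iii), the numbers $\ell(\omega_j)$ and $\ell(\omega_{j+1})$ differ at most by the factor $C\log(e/\eta)$. Hence, for small $\eta\le\frac14$,
\begin{equation}\label{e.stage}
m_{j+1}\omega_{j+1}\le\eta^{\frac12}m_j\omega_j,\qquad a_{j+1}\le\tfrac12a_j .
\end{equation}
Put $r_0=e^{-m_0}/32$, $r_k=4^{-k}r_0$ and
\[
u_0(x):=\max\big\{-a_0,\ 2\omega_0\Gamma(|x|/r_0)\big\}.
\]
This function is Lipschitz and subharmonic in $B_1$. Its boundary value $g$ satisfies $m_0\omega_0\le g\le10m_0\omega_0$. Since $\ell(s)=O(\log\frac1s)$, we may take $\omega_0$ so small that (A), respectively (B$'$), holds for $0<s\le2g$.

Let $u$ be the weak solution to $\partial_t\beta(u)=\Delta u$ in $B_1\times(0,\infty)$ with initial value $u_0$ and lateral value $g$. We use the standard facts that this problem has a unique bounded solution with $u-g\in L^2_{\loc}([0,\infty);H^1_0(B_1))$, that $\beta(u)\in C^0([0,\infty);L^1(B_1))$, and that the comparison principle holds; see \cite{AL,Otto,Vaz}. Thus $u$ is radial, and we write $u(r,t)$ for its value at $|x|=r$.

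Since $u_0$ is a stationary subsolution, $u_0\le u\le g$ and $u$ is non-decreasing in $t$. By Theorem~\ref{t.main}, $u$ is continuous in the interior. Hence each $u(\cdot,t)$ is subharmonic, and so non-decreasing in $r$. These properties also give continuity up to the parabolic boundary. By Remark~\ref{r.free} and \eqref{e.trunc}, $\max\{u,k\}$ is a subsolution and $\min\{u,k\}$ is a supersolution for every $k$.

We repeatedly average in time. If $z$ is a supersolution and $\bar z$ is its mean over $(t',t'')$, then
\begin{equation}\label{e.avg}
(t''-t')\,\Delta\bar z\le\beta(z(\cdot,t''))-\beta(z(\cdot,t')),
\end{equation}
with equality for solutions. For $z=u$ or $z=\min\{u,k\}$, monotonicity gives $\bar z\le u(\cdot,t'')$. Taking $z=u$ and a long interval, we see that $u(0,t)>0$ for large $t$. Thus
\[
t(r):=\sup\{t\ge0:u(r,t)\le0\},\qquad0<r<r_0,
\]
is bounded and non-increasing in $r$, and $u(r,t(r))=0$. Let $t_0=0$, $t_k=t(r_k)$ for $k\ge1$, and $t_*=\lim_kt_k$. Then $u(r_k,t_k)=0$ for all $k\ge0$, and $u(0,t_*)=0$.

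The next two lemmas bound the speed of the front from below and from above.

\begin{lemma}\label{l.fill}
There are $c_2\in(0,\frac14)$ and $C_2$, depending only on $n$, with the following property. Let $r\le r_0$, $r/8\le\sigma\le r$ and $0\le a\le c_2\omega$. If $u(32r,t')\ge\omega/4$ and $u(\sigma,t')\ge-a$, then
\[
u\big(\tfrac43\sigma,t'+\tau\big)\ge c_2\omega\qquad\text{for }\tau=C_2r^2\,\frac{\beta(\omega)-\beta(-a)}{\omega}.
\]
\end{lemma}

\begin{proof}
Let $\bar z$ be the mean of $\min\{u,\omega/4\}$ over $(t',t'+\tau)$. By \eqref{e.avg}, $\Delta\bar z\le\omega/(C_2r^2)$ in the annulus $\sigma<|x|<32r$. Moreover, $\bar z\ge-a$ on the inner sphere and $\bar z=\omega/4$ on the outer one. The maximum principle gives $\bar z(\frac43\sigma)\ge c(n)\omega-a-C(n)\omega/C_2$.
\end{proof}

\begin{lemma}\label{l.slow}
Assume {\rm(A)}. Let $r\le r_0$ and $u(r,t')=0$. If $u(r,t(r/2))<\mu\le2g$, then
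\[
t(r/2)-t'\ge c\,r^2\beta(\mu)/\mu .
\]
\end{lemma}

\begin{proof}
Take $t''>t(r/2)$ so close to $t(r/2)$ that $u(r,t'')\le\mu$. Let $v$ be the mean of $u/\mu$ over $(t',t'')$. In $B_r$ we have $u(\cdot,t')=0$ and $0\le v\le1$. Since $\beta(s)/s^q$ is non-increasing, \eqref{e.avg} gives
\[
(t''-t')\,\mu\,\Delta v=\beta(u(\cdot,t''))\ge\beta(\mu v)\ge\beta(\mu)v^q\quad\text{in }B_r .
\]
Let $|y|=r/2$. If $t''-t'\le c(n,q)r^2\beta(\mu)/\mu$, the function $(2|x-y|/r)^{2/(1-q)}$ satisfies the opposite differential inequality in $B_{r/2}(y)$, and it equals $1$ on the boundary. By comparison, $v(y)=0$. This contradicts $t''>t(r/2)$. The claim follows as $t''\downarrow t(r/2)$.
\end{proof}

In particular, $t_*>0$ in case (A). In case (B$'$) this follows from $u_0(0)<0$.

\subsection{From one scale to the next}
We say that $P_j(k,b,a)$ holds if
\begin{equation}\label{e.P}
u(r,t_k)\ge b\min\Big\{\Gamma\Big(\frac r{8r_k}\Big),m_j\Big\}\ \text{ for }8r_k\le r\le1,\qquad\text{and}\qquad u\big(\tfrac12r_k,t_k\big)\le-a .
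\end{equation}
By the choice of $u_0$, the property $P_0(0,\omega_0,a_0)$ holds. In case (A) we always have $a=0$, and the second condition is automatic.

\begin{lemma}\label{l.step}
There are constants $\eps_o,\eta_1,C_4,H_o$, independent of $\eta$ and $\omega_0$, with $F(H_o)\ge2C_4$ and the following property. Suppose that $P_j(k,b,a)$ holds with $\frac12\omega_j\le b\le\omega_j$ and $\frac12a_j\le a\le a_j$.
\begin{itemize}
\item[(i)] In case {\rm(A)}, $u(8r_{k+1},t_{k+1})\ge\eta_1\omega_j$.
\item[(ii)] If $H(\omega_j)\ge H_o$, then $P_j(k+1,\vartheta b,\vartheta a)$ holds with $\vartheta=1-C_4/F(H(\omega_j))$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\omega=\omega_j$, $m=m_j$, $H=H(\omega)$, $\ell=\ell(\omega)$ and $r=r_k$, so that $8r_{k+1}=2r$. By \eqref{e.P}, $u(32r,t)\ge\omega/4$ for $t\ge t_k$. By \eqref{e.stage}, $g\ge m\omega$.

In case (B$'$) we have $\beta(\omega)\le K\omega\beta'(\omega)$. So for $H_o\ge2K$, Lemma~\ref{l.beta}(i) gives
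\begin{equation}\label{e.heavy}
|\beta(-a)|\ge c(\eps_o)|\beta(-\omega/\ell)|\ge c(\eps_o)H\omega\beta'(\omega)\ge c(\eps_o)H\beta(\omega).
\end{equation}
Since $m\le C\log(e+H)$, the ratio $|\beta(-a)|/(m\beta(\omega))$ is as large as we wish if $H_o$ is large in terms of $\eps_o$.

\emph{Step 1: the pocket keeps its depth.} This step concerns case (B$'$) only. Let $\eps_o\le c_2$, and let $\tau$ be as in Lemma~\ref{l.fill}. By \eqref{e.heavy} and (B),
\[
\tau\le2C_2r^2\frac{|\beta(-a)|}{\omega}\le C\,\frac{\eps_o}{\ell}\,\beta'(-a)r^2 ,
\]
with $C$ independent of $\eps_o$. Let $t'=\max\{t_k,t_{k+1}-\tau\}$. We claim that $u(\frac34r_{k+1},t')\le-a$. If $t'=t_k$, this follows from \eqref{e.P}. If $t'=t_{k+1}-\tau$ and the claim were false, Lemma~\ref{l.fill} with $\sigma=\frac34r_{k+1}$ would give $u(r_{k+1},t_{k+1})>0$, which is impossible.

Now let $|y|=\frac12r_{k+1}$ and $\rho=\frac14r_{k+1}$. In $B_\rho(y)$ we have $u\le-a$ at time $t'$, and $u\le0$ up to time $t_{k+1}$. For small $\eps_o$, Lemma~\ref{l.speed} with $a$ in place of $\omega$ shows that $u\le-a/2$ in $B_{\rho/4}(y)\times(t',t_{k+1})$. The function $v=(u+a)_+$ is non-decreasing in time, so in this cylinder
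\[
K^{-1}\beta'(-a)\,\partial_tv\le\partial_t\beta(\max\{u,-a\})\le\Delta v .
\]
Moreover, $v\le a$ there and $v(\cdot,t')=0$. The Gaussian bound for the heat equation gives
\[
v(y,t_{k+1})\le Ca\exp\big(-c\beta'(-a)r^2/\tau\big)\le Cae^{-c\ell/\eps_o}.
\]
Since $F(H)\le e^{n\ell}$, we can fix $\eps_o$ so that the right-hand side is at most $Ca/F(H)$. This is the second condition in $P_j(k+1,\vartheta b,\vartheta a)$.

\emph{Step 2: the front is slow.} If $u(r,t_{k+1})\ge m\omega$, then (i) and the first condition in $P_j(k+1,b,a)$ hold by monotonicity in the radius, and the proof is complete. So assume that $u(r,t_{k+1})<m\omega$. We claim that there is $s\in[t_k,t_{k+1}]$ with
\begin{equation}\label{e.s}
u(2r,s)\ge\eta_1\omega,\qquad t_{k+1}-s\ge c_3\,\frac Hm\,\beta'(\omega)r^2,
\end{equation}
where $\eta_1\le c_2$ and $c_3$ are independent of $H_o$.

In case (A) take $s=t(r/2)$. If $u(r,s)\ge\eta_1\omega$, the first inequality is clear. Otherwise Lemma~\ref{l.slow} gives
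\[
s-t_k\ge c\,r^2\frac{\beta(\eta_1\omega)}{\eta_1\omega}\ge c\,\eta_1^{q-1}r^2\frac{\beta(\omega)}{\omega}\ge C_2r^2\frac{\beta(\omega)}{\omega}
\]
for small $\eta_1$, and the first inequality follows from Lemma~\ref{l.fill} with $\sigma=r$ and $a=0$. This also proves (i). The second inequality follows from Lemma~\ref{l.slow} with radius $r/2$ and $\mu=m\omega$, because $\beta(m\omega)\ge\beta(\omega)\ge\frac12H\omega\beta'(\omega)$.

In case (B$'$) consider the subsolution $z=\max\{u,-a\}$, which satisfies $|z|\le m\omega$ in $B_r\times(t_k,t_{k+1})$. During this time interval $\beta(z)$ does not decrease anywhere, and it increases by at least $|\beta(-a)|$ in the annulus $r/4<|x|<r/2$. Testing with a cut-off function between $B_{r/2}$ and $B_r$, we obtain
\[
|\beta(-a)|\,r^n\le C(t_{k+1}-t_k)\,m\omega\,r^{n-2}.
\]
Let $s$ be the midpoint of $[t_k,t_{k+1}]$. Then \eqref{e.heavy} gives the second inequality in \eqref{e.s}. For large $H_o$ it also gives $s-t_k\ge C_2r^2\beta(\omega)/\omega$. Lemma~\ref{l.fill}, used with $\sigma=r$ and with $0$ in place of $a$, yields the first inequality with $\eta_1=c_2$.

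\emph{Step 3: the surrounding level recovers, $n\ge3$.} Here $m=1$. For $2r<|x|<1$ and $t>s$ we have $\eta_1\omega\le\min\{u,b\}\le\omega$, and on this range $\beta'\le\bar\theta:=C\beta'(\omega)$. As $\min\{u,b\}$ is a supersolution that is non-decreasing in time, the function $v=(1-u/b)_+$ satisfies $\bar\theta\,\partial_tv\le\Delta v$ in this region. Moreover,
\[
v=0\ \text{ on }|x|=1,\qquad v\le1-\eta_1\ \text{ on }|x|=2r,\qquad v(x,s)\le(8r/|x|)^{n-2}.
\]
Let $V\geq0$ solve $\bar\theta\,\partial_tV=\Delta V$ in $\R^n\times(s,\infty)$ with initial value $(8r/|x|)^{n-2}$. By the heat kernel formula and \eqref{e.s},
\[
V(\cdot,t_{k+1})\le C\Big(\frac{\bar\theta r^2}{t_{k+1}-s}\Big)^{\frac{n-2}2}\le\frac{C}{F(H)}=:\eps .
\]
For large $H_o$ we have $\eps\le\eta_1$. The maximum principle then gives
\[
v(x,t_{k+1})\le(1-\eps)(2r/|x|)^{n-2}+\eps .
\]
Hence $u(x,t_{k+1})\ge(1-\eps)\,b\,\Gamma(|x|/(2r))$, as required.

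\emph{Step 4: the surrounding level recovers, $n=2$.} Let $\bar r=\min\{1,8re^m\}$. By \eqref{e.P} and $g\ge m\omega$, we have $u\ge bm$ for $|x|\ge\bar r$ and $t\ge t_k$. Let $\bar z$ be the mean of $\min\{u,bm\}$ over $(s,t_{k+1})$. In the annulus $2r<|x|<\bar r$, \eqref{e.avg} and \eqref{e.s} give
\[
\bar r^2\Delta\bar z\le\bar r^2\,\frac{\beta(m\omega)-\beta(\eta_1\omega)}{t_{k+1}-s}\le C\,\frac{m^{\kappa+2}e^{2m}}{H}\,\omega\le\eta_1\omega .
\]
The last inequality holds for large $H_o$, because $e^{2m}=e^{2+\ell/2}$ and $H\ge ce^\ell\ell^{-\kappa-1}$. We have $\bar z\ge\eta_1\omega$ on the inner circle, $\bar z=bm$ on the outer one, and $\log(\bar r/(2r))\le m+2$. By the maximum principle,
\[
u(x,t_{k+1})\ge\bar z(x)\ge\frac{bm-\eta_1\omega}{m+2}\log\frac{|x|}{2r}\ge\Big(1-\frac3m\Big)b\,\Gamma\Big(\frac{|x|}{2r}\Big)
\]
in the annulus. Since $m\ge\frac14F(H)$, this completes the proof.
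\end{proof}

\subsection{Proof concluded}\label{ss.end}
\begin{proof}[Proof of Theorem~\ref{t.sharp}]
Assume first (A) or (B$'$). We construct indices $0=k_0<k_1<\dots$ such that
\begin{equation}\label{e.ind}
P_j(k_j,\omega_j,a_j)\text{ holds}\qquad\text{and}\qquad k_{j+1}-k_j\ge cF(H(\omega_j)).
\end{equation}
Suppose that $k_j$ has been found.

If $H(\omega_j)\ge H_o$, let $k_{j+1}-k_j$ be the integer part of $F(H(\omega_j))/(2C_4)$, which is at least $1$. Then $\vartheta^i\ge\frac12$ for $i\le k_{j+1}-k_j$. We can therefore iterate Lemma~\ref{l.step}(ii) to obtain $P_j(k_{j+1},\omega_j/2,a_j/2)$. By \eqref{e.stage}, this implies $P_{j+1}(k_{j+1},\omega_{j+1},a_{j+1})$.

If $H(\omega_j)<H_o$, we are in case (A), and $m_j\le C(H_o)$. Let $k_{j+1}=k_j+1$. For small $\eta$, \eqref{e.stage} gives $m_{j+1}\omega_{j+1}\le\eta_1\omega_j$. So $P_{j+1}(k_{j+1},\omega_{j+1},0)$ follows from Lemma~\ref{l.step}(i). This proves \eqref{e.ind}.

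From here on, constants may depend on $\beta$. For small $s>0$ we have $N(s)\le CF(H(s))$, because $H(-s)=H(s)$ in case (A), while $H(-s)\le C$ in case (B). Let $32r_{k_{j+1}}\le|x|<32r_{k_j}$ with $j\ge1$. By \eqref{e.ind} and monotonicity, $u(x,t_*)\ge\omega_{j+1}/4$. Using Lemma~\ref{l.beta}(iii), we conclude that
\[
\W(u(x,t_*))\le\W(\omega_{j+1}/4)\le C\sum_{i<j}F(H(\omega_i))\le Ck_j\le C\log\frac1{|x|}.
\]
This is the upper bound in \eqref{e.sharp}. The lower bound follows from Theorem~\ref{t.main}, since $u(0,t_*)=0$.

Now assume (B). By Lemma~\ref{l.beta}, $D(s)\ge|\beta(-s)|/(2K\beta(s))$ for $s>0$, and $H$ is large when $D$ is large. Hence (B$'$) holds if $\beta(s)/|\beta(-s)|$ stays below a small constant depending on $n$ and $K$. In particular it holds if this ratio tends to zero.

In general, let $\Lambda>1$ and define $\tilde\beta(s)=\beta(s/\Lambda)$ for $s\ge0$ and $\tilde\beta(s)=\beta(s)$ for $s<0$. Then $\tilde\beta$ satisfies \eqref{e.doubling} and (B) with the same $K$. By (B), $\tilde\beta(s)\le\Lambda^{-1/K}\beta(s)$ for small $s>0$. Thus $\tilde\beta$ satisfies (B$'$) if $\Lambda$ is large. Let $\tilde u$ be the solution constructed for $\tilde\beta$, and set $u=\Lambda^{-1}\tilde u_+-\tilde u_-$. Then $\partial_t\beta(u)=\Div(\mathfrak a\nabla u)$, where $\mathfrak a=\Lambda$ in $\{u>0\}$ and $\mathfrak a=1$ elsewhere. The functions $\tilde\beta$ and $\beta$ are comparable, and so are their derivatives. Hence the corresponding functions $N$ are comparable, and \eqref{e.sharp} carries over from $\tilde u$ to $u$.
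\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.holder}]
Suppose that \eqref{e.test} holds. Replacing $u$ by $u/M$ and $\beta(s)$ by $\beta(Ms)/M$ preserves \eqref{e.structure}, \eqref{e.doubling} and \eqref{e.test}, so we may assume $|u|\le1$. Then \eqref{e.main} is a H\"older estimate.

Conversely, suppose that the solution from Theorem~\ref{t.sharp} is locally H\"older continuous. Then $u(x,t_*)\le|x|^\gamma$ for some $\gamma>0$ and all small $|x|$. As $\W$ is decreasing, \eqref{e.sharp} gives $\W(|x|^\gamma)\le C\log(1/|x|)$, which is \eqref{e.test}.
\end{proof}

\end{document}
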